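\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\Alt}{A}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Vect}{span}
\renewcommand{\setminus}{\smallsetminus}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calN}{\mathcal{N}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{Rem}{Remark}

\title{Optimal dimension thresholds for spaces of matrices with bounded rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

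\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be an arbitrary field, and let $n\geq p>r\geq 2$. We find the greatest dimension of a linear subspace of $\Mat_{n,p}(\K)$ that consists of matrices of rank at most $r$ and lies in no compression space of rank $r$. It equals $n(r-2)+3$, except over $\F_2$, where it equals $n(r-2)+5$, and in a single case over $\F_3$. We also solve the problem for affine subspaces, and we describe the structure of the spaces that lie below the threshold. These results follow from two sharp inequalities. Firstly, a primitive space of rank $r$ over a field with more than $r$ elements has dimension at most $\binom{r+1}{2}$, with equality only for alternating matrices. Secondly, a linear space over $\F_q$ whose rank is at most $r$, but exceeds $r$ after an extension of scalars, has dimension at most $n(r-q)+\binom{q+1}{2}+2$.
\end{abstract}

\section{Introduction}

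\subsection{The problem}

Let $\K$ be a field, and let $\Mat_{n,p}(\K)$ be the space of $n\times p$ matrices over $\K$. An \textbf{$\overline r$-subspace} is a subspace whose matrices all have rank at most $r$. Subspaces are linear unless they are said to be affine. Two sets of matrices are \textbf{equivalent} when one is obtained from the other by left and right multiplication by invertible matrices.

The simplest $\overline r$-subspaces are the compression spaces $\calR(s,t)$ with $s+t=r$, where $\calR(s,t)$ consists of the matrices that vanish outside of the first $s$ rows and the first $t$ columns. A set is \textbf{$r$-decomposable} when it is equivalent to a subset of one of them. How large must an $\overline r$-subspace be for it to be necessarily $r$-decomposable?

Assume that $n\geq p>r$. By the work of Dieudonn\'e \cite{Dieu}, Flanders \cite{Fla} and Meshulam \cite{Mes}, an $\overline r$-subspace has dimension at most $nr$, and is $r$-decomposable if equality holds. For $\#\K>r$, Atkinson and Lloyd \cite{ALlarge} and Beasley \cite{Bea} obtained decomposability from dimension $nr-(n-p+r)+1$ onwards. In \cite{dSPclass}, de Seguins Pazzis extended their theorem to all fields, with one exception over $\F_2$, and lowered the threshold to $nr-2(n-p+r)+4$ when $\#\K>r$.

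The best general result of which we are aware is the second classification theorem of his later article \cite{dSPrev}. Set $\epsilon=2$ if $\#\K=2$, and $\epsilon=0$ otherwise. Then, with one exception over $\F_3$, an $\overline r$-subspace $\calV$ is $r$-decomposable as soon as
\begin{equation}\label{known}
\dim\calV\geq n(r-2)+2(p-r)+2+\epsilon .
\end{equation}
This is optimal when $r=p-1$. At the other end of the range, when $r$ is at most of the order of $\sqrt p$ and the field is large, Atkinson and Lloyd \cite[Theorem 2]{ALprim} proved that the greatest dimension of a non-$r$-decomposable $\overline r$-subspace is $n(r-2)+3$. For affine subspaces over arbitrary fields, the theorems of \cite{dSPrev} go down to about $nr-(n-p+r)$.

Three problems remained:
\begin{enumerate}[(1)]
\item Find the exact threshold for all $n,p,r$ and all fields;
\item Do the same for affine subspaces;
\item Describe the spaces that lie below the threshold.
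\end{enumerate}
We solve the first two completely. For the third one, we bound the rank of the primitive part of a space in terms of its dimension.

\subsection{Further notation}

Throughout, $\LL$ is an algebraic closure of $\K$. For an affine subspace $\calS$, we denote by $\calS_\LL$ the space obtained by extending scalars, and by $\rk\calS$ the greatest rank of a matrix of $\calS$. We call $\rk\calS_\LL$ the \textbf{absolute rank} of $\calS$. An $\LL$-subspace is \textbf{rational} when it has the form $X_\LL$. If $\K=\F_q$, this amounts to being stable under the entrywise Frobenius map.

We write $\calS G$ for the span of the vectors $Mx$ with $M\in\calS$ and $x\in G$. For a vector $u$ and a linear form $\varphi$, we write $u\otimes\varphi$ for the map $x\mapsto\varphi(x)u$. The span of these maps for $u\in E$ and $\varphi\in\Phi$ is $E\otimes\Phi$. The matrix units are denoted by $E_{i,j}$, and the space of alternating $m\times m$ matrices by $\Alt_m(\K)$.

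Following \cite{ALprim}, a non-zero subspace $\calV\subset\Mat_{n,p}(\K)$ of rank $r$ is called \textbf{primitive} when the following two conditions, and their analogues for $\calV^T$, hold:
\begin{enumerate}[(i)]
\item No non-zero vector is annihilated by all the matrices of $\calV$;
\item The kernels of the rank $r$ matrices of $\calV$ span $\K^p$.
\end{enumerate}
Condition (ii) means that restricting $\calV$ to a hyperplane never lowers its rank. For even $r>0$, the space $\Alt_{r+1}(\K)$ is primitive of rank $r$.

Given an affine space $\calW$ of matrices with at most $n-s$ rows and $p-t$ columns, we denote by $\calR(s,t;\calW)$ the space of all $n\times p$ matrices whose first $s$ rows and first $t$ columns are arbitrary, and whose remaining block is a matrix of $\calW$ padded with zeros. Its rank is at most $s+t+\rk\calW$, and
\begin{equation}\label{dimR}
\dim\calR(s,t;\calW)=nt+s(p-t)+\dim\calW .
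\end{equation}

\subsection{Main results}

\begin{theo}[Threshold theorem]\label{threshold}
Let $\K$ be an arbitrary field, and let $n\geq p>r\geq2$.
\begin{enumerate}[(a)]
\item The greatest dimension of a non-$r$-decomposable linear $\overline r$-subspace of $\Mat_{n,p}(\K)$ is
$$\begin{cases}
n(r-2)+5&\text{if $\#\K=2$,}\\
8&\text{if $\#\K=3$ and $(n,p,r)=(4,4,3)$,}\\
n(r-2)+3&\text{in all other cases.}
\end{cases}$$
\item Assume that $\#\K\geq4$, or that $\#\K=3$ and $n\geq6$. Up to equivalence, the spaces that attain the maximum in (a) are $\calR(0,r-2;\Alt_3(\K))$ and, if $n=p$, its transpose.
\item The greatest dimension of a non-$r$-decomposable affine $\overline r$-subspace of $\Mat_{n,p}(\K)$ is $n(r-1)+2$ if $\#\K=2$, it is $n(r-2)+4$ if $\#\K=3$, and it is $n(r-2)+3$ otherwise.
\end{enumerate}
\end{theo}

Thus, \eqref{known} is lowered by $2(p-r-1)$ and becomes optimal for every $r$. Conjecture 1 of \cite{dSPclass} asserts that an $\overline r$-subspace of $\Mat_n(\K)$ with dimension at least $nr-\lfloor r^2/4\rfloor$ is $r$-decomposable. It was observed in \cite{dSPrev} that this fails in general. By Theorem \ref{threshold}, it holds for a given pair $n>r\geq 2$ if and only if $2n>\lfloor r^2/4\rfloor+3+\epsilon$.

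Theorem \ref{threshold} rests upon the next two results. The first one bounds the dimension of a primitive space, whereas the classical results of \cite{ALprim} bound its numbers of rows and columns.

\begin{theo}[Primitive space theorem]\label{primitive}
Let $\calV$ be a primitive space of rank $r$, and assume that $\#\K>r$. Then,
$$\dim\calV\leq\binom{r+1}{2},$$
and equality holds if and only if $r$ is even and $\calV$ is equivalent to $\Alt_{r+1}(\K)$.
\end{theo}

The cardinality assumption is needed for every $r$ and every field with at most $r$ elements (see Section \ref{final}). Over such fields, the rank may be less than the absolute rank. Moshkovitz and Zhu \cite{MZ} have recently bounded the ratio of these two numbers. Our second result tells exactly which dimensions allow them to differ.

\begin{theo}[Scalar extension theorem]\label{extension}
Let $\K=\F_q$ and $n\geq p>r\geq 0$. Let $\calS$ be an affine subspace of $\Mat_{n,p}(\K)$ such that $\rk\calS\leq r<\rk\calS_\LL$.
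\begin{enumerate}[(a)]
\item If $\calS$ is linear, then $r\geq q$ and $\dim\calS\leq n(r-q)+\binom{q+1}{2}+2$.
\item In any case, $r\geq q-1$ and $\dim\calS\leq n(r+1-q)+\binom{q}{2}+1$.
\end{enumerate}
Both bounds are attained for all the values of $n,p,r,q$ that these statements allow.
\end{theo}

Finally, here is our result on lower dimensions.

\begin{theo}[Structure theorem]\label{structure}
Let $\K$ be an arbitrary field, and let $n\geq p>r\geq k\geq2$. Let $\calV$ be an $\overline r$-subspace of $\Mat_{n,p}(\K)$ such that
$$\dim\calV>n(r-k)+\binom{k+1}{2}.$$
If $q:=\#\K\leq r$, assume also that $\dim\calV>n(r-q)+\binom{q+1}{2}+2$. Then, $\calV$ is equivalent to a subspace of some $\calR(s,t;\calW)$, where $\calW_\LL$ is zero or primitive, $\rk\calW_\LL<k$ and $s+t+\rk\calW_\LL\leq r$.

For even $k$, the bound $n(r-k)+\binom{k+1}{2}$ cannot be lowered.
\end{theo}

Each classification of primitive spaces of small rank therefore yields a classification of large spaces of arbitrary rank. Over large fields, the results of Atkinson \cite{Atk} (see also \cite{EH}) on rank at most $3$ cover all dimensions greater than $n(r-4)+10$. Over $\mathbb C$, the work of Huang and Landsberg \cite{HL} on rank $4$ applies to all dimensions greater than $n(r-5)+15$.

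\subsection{Structure of the article}

In Section \ref{primsection}, we view a primitive space of rank $r$ as a space of quadratic forms that vanish on an irreducible variety of codimension $r$. Theorem \ref{primitive} then follows from a classical bound of Castelnuovo.

Sections \ref{heavysection} and \ref{extsection} are devoted to Theorem \ref{extension}. The vanishing of the determinant at all rational points implies a closed geometric condition, which we study in Section \ref{heavysection} by passing to a Borel-fixed subspace. That technique was applied to nilpotent spaces by Draisma, Kraft and Kuttler \cite{DKK}, and to spaces with few eigenvalues by Omladi\v c and \v Sivic \cite{OS}. The resulting bound is too weak by about $n$. We recover the loss in Section \ref{extsection} by studying rank $1$ matrices, partly with the row and column erasing method of \cite{dSPrev}.

Theorems \ref{threshold} and \ref{structure} are derived in Section \ref{classsection}. None of the earlier classification theorems is used in the proofs.

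\section{The primitive space theorem}\label{primsection}

A homogeneous polynomial of degree at most $\#\K$ that vanishes at all rational points is zero. Hence, if $\calV$ is primitive of rank $r<\#\K$, then $\calV_\LL$ has rank $r$, and it is therefore primitive. It is thus enough to prove the following statement.

\begin{prop}\label{absprim}
Let $\K$ be an arbitrary field, and $\calV\subset\Mat_{n,p}(\K)$ be a subspace such that $\calV_\LL$ is primitive of rank $r$. Then, $\dim\calV\leq\binom{r+1}{2}$. If equality holds, then $r$ is even and $\calV$ is equivalent to $\Alt_{r+1}(\K)$.
\end{prop}

\subsection{Quadratic forms that vanish on a cone}

The next lemma is Castelnuovo's bound (see e.g.\ \cite{Zak}). We recall its proof by projection, which is valid in every characteristic.

\begin{lemma}\label{castelnuovo}
Let $Y$ be an irreducible closed cone of codimension $c$ in a finite-dimensional $\LL$-vector space $X$, and assume that $Y$ spans $X$. Let $I_2(Y)$ be the space of quadratic forms that vanish on $Y$.
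\begin{enumerate}[(a)]
\item One has $\dim I_2(Y)\leq\binom{c+1}{2}$.
\item If $y\in X$ and $Y+\LL y\not\subset Y$, the forms of $I_2(Y)$ that factor through $X/\LL y$ make up a space of dimension at most $\binom c2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $c$, the case $c=0$ being trivial. In (b), the closure of $Y+\LL y$ is irreducible of dimension $\dim Y+1$. Its image in $X/\LL y$ is an irreducible closed spanning cone of codimension $c-1$, so (b) follows from (a) for $c-1$.

The vectors $y$ with $Y+\LL y\subset Y$ form a linear subspace that is included in $Y$, and hence is proper. As $Y$ spans $X$, some smooth point $y$ of $Y$ lies outside of it. The differential at $y$ maps $I_2(Y)$ into the conormal space of $Y$ at $y$, which has dimension $c$. A form in the kernel of this map factors through $X/\LL y$. Hence, $\dim I_2(Y)\leq c+\binom c2$.
\end{proof}

\subsection{Proof of the inequality}

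Set $V:=\calV_\LL$, and let $V^\circ$ be the dense open set of its rank $r$ matrices. For $a\in\LL^p$, set $V_a:=\{N\in V:Na=0\}$. We recall Flanders's observation \cite{Fla}:
\begin{equation}\label{tangent}
\forall M\in V^\circ,\quad V\Ker M\subset\im M .
\end{equation}
Indeed, if $N\in V$ did not map $\Ker M$ into $\im M$, then in suitable bases some $(r+1)$-minor of $M+tN$ would have a non-zero coefficient on $t$.

The set $Z:=\{(M,a)\in V^\circ\times\LL^p:Ma=0\}$ is a vector bundle of rank $p-r$ over $V^\circ$. Let $d$ be the maximum of $\dim Va$ on $Z$, and $Z^\circ$ be the dense open subset on which it is attained. Then,
$$Z':=\{(M,a,b)\in Z^\circ\times\LL^n:\ b^TNa=0\text{ for all $N\in V$}\}$$
is a vector bundle of rank $n-d$ over $Z^\circ$. It is irreducible, with dimension $\dim V+(p-r)+(n-d)$. Let $Y\subset\LL^p\times\LL^n$ be the closure of its image under $(M,a,b)\mapsto(a,b)$. Each non-empty fiber of this map is open in some $V_a$ of dimension $\dim V-d$. Hence, $Y$ is an irreducible closed cone of dimension $n+p-r$, that is, of codimension $r$.

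The triples $(M,a,b)$ with $M\in V^\circ$, $Ma=0$ and $M^Tb=0$ also form an irreducible variety. Those with $(M,a)\in Z^\circ$ are dense in it, and they belong to $Z'$ by \eqref{tangent}. Therefore, $Y$ includes $\Ker M\times\Ker M^T$ for all $M\in V^\circ$. By primitivity, $Y$ spans $\LL^p\times\LL^n$.

Finally, sending $N\in V$ to the quadratic form $(a,b)\mapsto b^TNa$ embeds $V$ into $I_2(Y)$. Lemma \ref{castelnuovo} yields $\dim V\leq\binom{r+1}{2}$.

\subsection{The case of equality}

Assume that $\dim V=\binom{r+1}{2}$. Let $a\in\LL^p\setminus\{0\}$ and $y:=(a,0)$. If $Y+\LL y\subset Y$, then $b^TNa=0$ for all $N\in V$ and all $b$ in the second projection of $Y$. This gives $Va=\{0\}$, which contradicts primitivity. The forms attached to $V_a$ factor through the quotient by $\LL y$, so Lemma \ref{castelnuovo}(b) gives $\dim V_a\leq\binom r2$. Arguing likewise with $(0,b)$, we get
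\begin{equation}\label{atleastr}
\dim Va\geq r\quad\text{and}\quad\dim V^Tb\geq r\quad\text{for all non-zero $a$ and $b$.}
\end{equation}

Fix $M\in V^\circ$ and non-zero vectors $a\in\Ker M$ and $b\in\Ker M^T$. By \eqref{tangent} and \eqref{atleastr}, every $N\in V_a\cap V^\circ$ satisfies $\im N=Va=\im M$. By density, $V_a$ is included in $V^b:=\{N\in V:b^TN=0\}$. The converse inclusion holds by symmetry. Hence, for \emph{every} non-zero $a\in\Ker M$, the map $N\mapsto Na$ is an isomorphism from $V/V^b$ onto $\im M$. It depends linearly on $a$, and $\LL$ is algebraically closed, so $\dim\Ker M=1$. Thus $p=r+1$, and likewise $n=r+1$.

Now $d=r$ and $\dim Z^\circ=\dim V+1$. The non-empty fibers of $Z^\circ\to\LL^{r+1}$ have dimension $\dim V-r$, so this map is dominant. By semicontinuity and \eqref{atleastr}, $\dim Va=r$ for all $a\neq0$. Likewise, $\dim V^Tb=r$ for all $b\neq0$. Therefore, $\LL a\mapsto(Va)^\perp$ and $\LL b\mapsto(V^Tb)^\perp$ are mutually inverse morphisms of $\mathbb P^r$. The first one is then induced by some $P\in\GL_{r+1}(\LL)$, and $P^TN$ is alternating for all $N\in V$.

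This last condition is a system of linear equations on $P$ with coefficients in $\K$. Any solution maps each $a\neq 0$ into $\LL Pa$, and hence is a multiple of $P$. So we may take $P$ in $\GL_{r+1}(\K)$. Comparing dimensions gives $P^T\calV=\Alt_{r+1}(\K)$. As $V$ has rank $r$, the integer $r$ is even. This proves Proposition \ref{absprim} and Theorem \ref{primitive}.

\section{Spaces with a heavy determinant}\label{heavysection}

In this section and the next one, $\K=\F_q$.

\subsection{Heavy polynomials}

Call a polynomial on an $\LL$-vector space \textbf{heavy} when it lies in the ideal generated by the $q$-th powers of the linear forms. In any system of coordinates, this ideal is $(x_1^q,\dots,x_N^q)$. So a polynomial is heavy if and only if each one of its monomials has an exponent that is at least $q$. We shall use three facts.
\begin{enumerate}[(H1)]
\item The restriction of a heavy polynomial to a linear subspace is heavy.
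\item If $f(x,y)$ is heavy, the coefficient of a monomial in $x$ whose exponents are all less than $q$ is a heavy polynomial in $y$.
\item If a non-zero polynomial over $\LL$ vanishes on $\F_q^N$, its homogeneous component of top degree is heavy.
\end{enumerate}
The first two are clear. For the third one, repeatedly replacing $x_i^q$ with $x_i$ must reduce the polynomial to zero, whereas a top-degree monomial with all exponents less than $q$ would survive this process.

\subsection{A bound on the dimension}

Let $V$ be a subspace of $\Mat_n(\LL)$. Call a non-zero vector $a$ \textbf{regular} for $V$ when some $M\in V$ satisfies $\Ker M=\LL a$ and $Va\not\subset\im M$.

\begin{prop}\label{heavy}
Let $V$ be a subspace of $\Mat_n(\LL)$ on which the determinant is non-zero and heavy. Then,
$$\dim V\leq\binom n2+\binom{n-q+1}{2}+1=n(n-q)+\binom q2+1 .$$
If $\dim V>\binom n2+n-q+1$, then $V$ has a regular vector.
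\end{prop}

\begin{proof}
We may assume that $I_n\in V$. In the Grassmannian, the conditions of containing $I_n$ and of having a heavy determinant are closed, and they are invariant under conjugation. By Borel's fixed point theorem \cite[Theorem 10.4]{Bor}, the closure of the conjugacy class of $V$ contains a space $V_0$ that is stable under conjugation by the invertible upper-triangular matrices. It satisfies both conditions.

Stability under the diagonal torus shows that $V_0$ is the sum of a space $\calD$ of diagonal matrices, which contains $I_n$, and of the span of some off-diagonal matrix units. Conjugating by $I_n+tE_{g,h}$ with $g<h$, we see that $V_0$ is stable under $X\mapsto[E_{g,h},X]$ and $X\mapsto E_{g,h}XE_{g,h}$. Hence:
\begin{itemize}
\item If $E_{i,j}\in V_0$ with $i>j$, then $E_{l+1,l}\in V_0$ for $j\leq l<i$;
\item If $E_{l+1,l}\in V_0$, then $E_{l,i}\in V_0$ for all $i>l$.
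\end{itemize}
Split $\{1,\dots,n\}$ into intervals by putting $l$ and $l+1$ together when $E_{l+1,l}\in V_0$. The matrices of $V_0$ are block upper-triangular for this partition. For each interval $\{j,\dots,i\}$ with $i>j$, the space $V_0$ contains the cycle of units $E_{j+1,j},\dots,E_{i,i-1},E_{j,i}$.

Let $m$ be the number of singleton intervals, and let $\ell_1,\dots,\ell_m$ be the corresponding diagonal entries, seen as linear forms on $\calD$. They are non-zero since $I_n\in\calD$. Restrict the determinant to the span of $\calD$ and of all the above cycles. The coefficient of the product of all the cycle variables is $\pm\ell_1\cdots\ell_m$, so this polynomial is heavy by (H1) and (H2). In particular, $m\geq q$.

Let $\rho$ be the rank of $(\ell_1,\dots,\ell_m)$. Taking $\rho$ of these forms as coordinates, we see that all the exponents in $\ell_1\cdots\ell_m$ are at most $m-\rho+1$. Hence $\rho\leq m-q+1$, and
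$$\dim\calD\leq(n-m)+\rho\leq n-q+1 .$$
Besides, $V_0$ contains at most $\binom n2$ units above the diagonal, and at most $\binom{n-m}{2}\leq\binom{n-q}{2}$ units below it. Summing gives the first statement.

If $\dim V>\binom n2+n-q+1$, then $V_0$ contains some $E_{l+1,l}$, and hence $E_{l,l+1}$. The polynomial $\det(I_n+E_{l+1,l}+tE_{l,l+1})=1-t$ has a simple root. Having a simple root is an open condition on polynomials of degree at most $n$, because the projection from $\{(f,\lambda):f(\lambda)=0,\ f'(\lambda)\neq0\}$ is \'etale. So some conjugate of $V$, and hence $V$ itself, contains matrices $M$ and $N$ such that $\det(M+tN)$ has a simple root at $0$. Then, $M$ has rank $n-1$ and $N\Ker M\not\subset\im M$, so $\Ker M$ is spanned by a regular vector.
\end{proof}

\section{The scalar extension theorem}\label{extsection}

\subsection{The general starting point}\label{start}

We shall prove part (a) of Theorem \ref{extension} first, and then part (b), each one by induction on $n+p$. As much of the argument is common to both, we set
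$$(e,c):=\begin{cases}\bigl(q+1,\binom{q+1}{2}+2\bigr)&\text{in the linear case,}\\[2pt]
\bigl(q,\binom q2+1\bigr)&\text{in the affine case,}\end{cases}$$
and $\beta(n,r):=n(r+1-e)+c$.

A polynomial of degree less than $q$, or a homogeneous one of degree at most $q$, is zero if it vanishes at all rational points. Applying this to the $(r+1)$-minors, we obtain
\begin{equation}\label{degree}
\rk\calS\leq r<\rk\calS_\LL\ \Longrightarrow\ r+1\geq e .
\end{equation}
From now on, we assume that $\rk\calS\leq r<\rk\calS_\LL$ and $\dim\calS>\beta(n,r)$, and we seek a contradiction.

\subsection{The case $n>r+1$}

Let $\calS$ be an affine space of maps from $U$ to $W$, let $u\in W\setminus\{0\}$, and let $\varphi$ be a non-zero linear form on $U$. Denote by $\calS/u$ the induced space of maps $U\to W/\K u$, and by $\calS/(u,\varphi)$ the induced space of maps $\Ker\varphi\to W/\K u$.

\begin{lemma}\label{erase}
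Assume that $\rk\calS\leq\rho<\rk\calS_\LL$, with $\rho\geq1$ and $\dim W>\rho+1$. Then, there is a proper subspace $H$ of $W$ such that, for all $u\in W\setminus H$:
\begin{enumerate}[(i)]
\item $\calS/u$ has absolute rank greater than $\rho$;
\item If $\varphi\neq0$ and $u\otimes\varphi$ lies in the translation space of $\calS$, then $\calS/(u,\varphi)$ has rank at most $\rho-1$ and absolute rank greater than $\rho-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a $(\rho+1)$-dimensional subspace of the image of some element of $\calS_\LL$, and let $H$ be its intersection with $W$. This gives (i), and hence the statement on the absolute rank in (ii). If $M\in\calS$ induced a map of rank at least $\rho$ from $\Ker\varphi$ to $W/\K u$, then in suitable bases some $(\rho+1)$-minor of $M+t\,u\otimes\varphi$ would be a polynomial of degree $1$ in $t$. It could not vanish at both $0$ and $1$.
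\end{proof}

Assume that $n>r+1$. Let $H_0$ be given by Lemma \ref{erase} for $\calS$ and $\rho=r$. For $u\in\K^n\setminus H_0$, let $\Phi_u$ be the space of the forms $\varphi$ such that $u\otimes\varphi$ lies in the translation space of $\calS$. We claim that
\begin{equation}\label{manyforms}
\dim\Phi_u\geq r+2-e .
\end{equation}
Note that $\dim\calS/u=\dim\calS-\dim\Phi_u$. If $n>p$, the induction hypothesis for $\calS/u$ gives
$$\dim\Phi_u>\beta(n,r)-\beta(n-1,r)=r+1-e .$$
If $n=p$, the induction hypothesis for the transpose of $\calS/u$ gives $\dim\calS/u\leq\beta(n,r)$, so $\Phi_u$ contains some $\varphi\neq0$. The dimension of $\calS/(u,\varphi)$ is at least $\dim\calS/u-(n-1)$, and by induction it is at most $\beta(n-1,r-1)$. Hence,
$$\dim\Phi_u>\beta(n,r)-\beta(n-1,r-1)-(n-1)=r+1-e .$$
This proves \eqref{manyforms}.

Next, for $0\leq j\leq r+2-e$, we construct independent vectors $u_1,\dots,u_j$ and independent forms $\varphi_1,\dots,\varphi_j$ such that the induced space $\calS_j$ of maps
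$$\Ker\varphi_1\cap\dots\cap\Ker\varphi_j\longrightarrow\K^n/\Vect(u_1,\dots,u_j)$$
has rank at most $r-j$ and absolute rank greater than $r-j$.

Assume that this is done for some $j\leq r+1-e$. Apply Lemma \ref{erase} to $\calS_j$ with $\rho=r-j$, and let $H_j\subsetneq\K^n$ be the inverse image of the resulting subspace. A vector space is never the union of two proper subspaces, so we can choose $u_{j+1}\notin H_0\cup H_j$. By \eqref{manyforms}, we can choose $\varphi_{j+1}\in\Phi_{u_{j+1}}\setminus\Vect(\varphi_1,\dots,\varphi_j)$. Point (ii) of the lemma completes the step.

The last space $\calS_{r+2-e}$ has rank at most $e-2$ and absolute rank greater than $e-2$. This contradicts \eqref{degree}.

\subsection{A lemma on spaces spanned by rank $1$ matrices}

The next lemma goes back to Lov\'asz \cite{Lov} for $M=0$, and to Ivanyos, Karpinski and Saxena \cite{IKS} in general. We include a proof, along with the rationality statement that we need.

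\begin{lemma}\label{lovasz}
Let $\calN=M+\Vect(N_1,\dots,N_d)$ be an affine space of singular matrices of $\Mat_n(\LL)$, where each $N_i$ has rank $1$. Then, there is a subspace $G$ of $\LL^n$ such that $\dim\calN G<\dim G$. If $\calN$ is rational, then $G$ can be chosen rational.
\end{lemma}

\begin{proof}
Set $\delta(G):=\dim G-\dim\calN G$. We use induction on $d$, the case $d=0$ being clear. Write $N_d=u\otimes\varphi$. For $i\in\{0,1\}$, the space $M+iN_d+\Vect(N_1,\dots,N_{d-1})$ maps some $G_i$ into some $H_i$ with $\dim H_i<\dim G_i$. Then, $\calN$ maps $G_0+G_1$ into $H_0+H_1+\LL u$, and it maps $G_0\cap G_1\cap\Ker\varphi$ into $H_0\cap H_1$. Moreover, either $\varphi$ vanishes on $G_0\cap G_1$, or $u\in H_0+H_1$. In both cases,
$$\delta(G_0+G_1)+\delta(G_0\cap G_1\cap\Ker\varphi)\geq\sum_{i=0}^1(\dim G_i-\dim H_i)-1\geq1 ,$$
so $\delta$ takes a positive value.

Since $\delta(G+G')+\delta(G\cap G')\geq\delta(G)+\delta(G')$, there is a smallest subspace at which $\delta$ is maximal. If $\calN$ is rational, that subspace is stable under the Frobenius map.
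\end{proof}

\subsection{The case $n=p=r+1$ for linear spaces}

Here, $\calS=\calV$ is a linear space of singular matrices of $\Mat_n(\K)$, with $n\geq q+1$ and
$$\dim\calV>\beta:=n(n-1-q)+\binom{q+1}{2}+2=\binom n2+\binom{n-q}{2}+2 .$$
Enlarging $\calV$, we may assume that it is a \emph{maximal} linear space of singular matrices. Set $V:=\calV_\LL$. The determinant on $V$ is non-zero, and it is heavy by (H3). As $\binom{n-q}{2}+2\geq n-q+1$, Proposition \ref{heavy} shows that $V$ has a regular vector.

For $w\in\LL^n$, set $\Phi_w:=\{\varphi:w\otimes\varphi\in V\}$.

\paragraph{Step 1.} \emph{Let $a$ be a regular vector, with associated matrix $M$. Then, $\dim Va+\dim\Phi_w>n$ for all $w\in Va\setminus\im M$.}

Let $V'$ be the space of maps $\LL^n/\LL a\to\LL^n/\LL w$ induced by $V_a=\{N\in V:Na=0\}$. The map induced by $M$ is invertible. Choose $N_0\in V$ with $N_0a=w$, and take bases that start with $a$ and $w$, respectively. Denoting induced maps by primes, we have
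$$\det(tN_0+N)=t\det(tN_0'+N')\qquad(t\in\LL,\ N\in V_a).$$
The coefficient on $t$ is $\det N'$. By (H1) and (H2), this is a heavy polynomial on $V_a$. Restricting it to a complement of the kernel of $V_a\to V'$, we see that the determinant is heavy on $V'$. Proposition \ref{heavy} gives
$$\dim V'\leq(n-1)(n-1-q)+\binom q2+1=\beta-n .$$
The kernel of $V_a\to V'$ is included in $w\otimes\Phi_w$. Hence, $\beta<\dim V\leq\dim Va+\dim\Phi_w+\beta-n$, as claimed.

\medskip
A \textbf{large pair} will be a pair $(E,\Phi)$, made of a subspace $E$ of $\K^n$ and a space $\Phi$ of linear forms on $\K^n$, such that $E\otimes\Phi\subset\calV$ and $\dim E+\dim\Phi>n$.

\paragraph{Step 2.} \emph{For every regular vector $a$, there is a large pair $(E,\Phi)$ with $Va\subset E_\LL$.}

Let $V_1$ be the span of the rank $1$ matrices of $V$. It is stable under the Frobenius map, and hence rational. Let $Y\in\calV$. The polynomial $X\mapsto\det(Y+X)$ on $V_1$ vanishes at all rational points. In a basis of rank $1$ matrices, it has degree at most $1$ in each variable, so it is zero by (H3). Lemma \ref{lovasz} yields subspaces $G_Y$ and $H_Y$ of $\K^n$, with $\dim H_Y<\dim G_Y$, such that $Y$ and $V_1$ map $(G_Y)_\LL$ into $(H_Y)_\LL$.

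Say that $Y$ is of the first kind if $Va\subset(H_Y)_\LL$, and of the second kind otherwise. Let $E$ be the intersection of the spaces $H_Y$ for $Y$ of the first kind (with $E=\K^n$ if there is none). Let $\Phi$ be the space of the forms that vanish on $G_Y$ for all $Y$ of the second kind. For each $Y\in\calV$, the space $E\otimes\Phi$ maps $G_Y$ into $H_Y$, so $Y+E\otimes\Phi$ consists of singular matrices. By maximality, $E\otimes\Phi\subset\calV$. Clearly, $Va\subset E_\LL$.

Let $M$ be associated with $a$. As $\calV$ is finite and $\LL$ is infinite, some $w\in Va\setminus\im M$ lies outside of $(H_Y)_\LL$ for all $Y$ of the second kind. If $\varphi\in\Phi_w$, then $w\otimes\varphi\in V_1$, which forces $\varphi$ to vanish on $G_Y$ for all such $Y$. Hence $\Phi_w\subset\Phi_\LL$, and Step 1 gives $\dim E+\dim\Phi>n$.

\medskip
Thus, large pairs exist. We fix one, $(E,\Phi)$, for which $m:=\dim E$ is maximal.

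\paragraph{Step 3.} \emph{The space $A:=\{x\in\K^n:\calV x\subset E\}$ has dimension $m$.}

Choose an invertible $M\in V$, and set $A':=M^{-1}E_\LL$. Then, $A_\LL\subset A'$. As $m+\dim\Phi>n$, the space $\Phi_\LL$ does not vanish on $A'$. So $A'$ is spanned by the vectors $a\in A'$ for which some $\varphi\in\Phi_\LL$ satisfies $\varphi(a)=1$.

For such a vector, $Va$ includes $(E_\LL\otimes\varphi)a=E_\LL$. The matrix $M-(Ma)\otimes\varphi$ belongs to $V$, its kernel is $\LL a$, and its image $M(\Ker\varphi)$ does not contain $Ma$. Hence, $a$ is regular. By Step 2 and the maximality of $m$, we get $Va=E_\LL$. It follows that $VA'\subset E_\LL$, whence $A'=A_\LL$.

\paragraph{Step 4.} \emph{Exchanging the diagonal blocks.}

Let $t$ be the dimension of the common kernel of $\Phi$ in $A$, so that $t<m$. Set $s:=n-m$. In adapted bases, every matrix of $\calV$ has the form
$$\begin{bmatrix}T&X&?\\0&0&R\end{bmatrix}
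\quad\text{with $T\in\Mat_{m,t}(\K)$, $X\in\Mat_{m,m-t}(\K)$, $R\in\Mat_s(\K)$.}$$
By adding matrices of $E\otimes\Phi$, we can change $X$ at will without changing $T$ or $R$. Hence, for each matrix of $\calV$, either $T$ is non-injective or $R$ is singular. In particular, $s+t\geq1$. On the other hand, $T$ is injective and $R$ is invertible for any invertible matrix of $V$.

Consider the space $\calV^\sharp\subset\Mat_{n,s+t}(\K)$ of all matrices
$$\begin{bmatrix}R&C\\0&T\end{bmatrix},$$
where $(T,R)$ comes from a matrix of $\calV$, and $C\in\Mat_{s,t}(\K)$ is arbitrary. It has rank at most $s+t-1$ and absolute rank $s+t$. Since $s+t<n$, the induction hypothesis gives $\dim\calV^\sharp\leq\beta(n,s+t-1)$. The pairs $(T,R)$ form a space of dimension $\dim\calV^\sharp-st$, and therefore
\begin{align*}
\dim\calV&\leq\dim\calV^\sharp-st+(n-s)(n-t)\\
&\leq\beta(n,s+t-1)+n(n-s-t)=\beta .
\end{align*}
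This contradiction completes the proof of the inequality in Theorem \ref{extension}(a).

\subsection{The case $n=p=r+1$ for affine spaces}

Let $S$ be the translation space of $\calS$, and fix $M_0\in\calS$. The matrices
$$\begin{bmatrix}\lambda&L\\0&\lambda M_0+N\end{bmatrix}\qquad(\lambda\in\K,\ L\in\Mat_{1,n}(\K),\ N\in S)$$
form a linear space of singular matrices of $\Mat_{n+1}(\K)$, with absolute rank $n+1$. By part (a),
$$\dim\calS+n+1\leq(n+1)(n-q)+\binom{q+1}{2}+2 .$$
This reads $\dim\calS\leq n(n-q)+\binom q2+1$, which completes the proof of the inequality in Theorem \ref{extension}(b).

\subsection{Optimality}

In the linear case, let $\calW$ be the space of upper-triangular matrices of size $q+1$ whose diagonal consists of $y$ followed by the entries $x+\lambda y$ for $\lambda\in\F_q$, where $(x,y)$ ranges over $\F_q^2$. In the affine case, let $\calW$ be the space of upper-triangular matrices of size $q$ whose diagonal is $(x+\lambda)_{\lambda\in\F_q}$, where $x$ ranges over $\F_q$. For $q\leq3$, these are the exceptional spaces met in \cite{Mes,dSPclass,dSPrev}.

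With the notation of Section \ref{start}, in both cases $\calW$ has dimension $c$, rank less than $e$ and absolute rank $e$. Hence, $\calR(0,r+1-e;\calW)$ has dimension $\beta(n,r)$, rank at most $r$ and absolute rank $r+1$. Theorem \ref{extension} is proved.

\section{The classification theorems}\label{classsection}

\subsection{Extracting the primitive part}

The next lemma is the decomposition of Atkinson and Lloyd \cite{ALprim}, adapted to the absolute rank.

\begin{lemma}\label{core}
Let $\K$ be an arbitrary field. Every subspace $\calV$ of $\Mat_{n,p}(\K)$ is equivalent to a subspace of some $\calR(s,t;\calW)$, where $\calW_\LL$ is zero or primitive and $s+t+\rk\calW_\LL=\rk\calV_\LL$.
\end{lemma}

\begin{proof}
Set $\rho:=\rk\calV_\LL$, and let $G$ be the span of the kernels of the rank $\rho$ matrices of $\calV_\LL$. This space is rational. For finite $\K$, this follows from its stability under the Frobenius map. For infinite $\K$, the rank $\rho$ matrices of $\calV$ are Zariski-dense in $\calV_\LL$, so their kernels already span $G$.

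If $G\neq\LL^p$, restricting $\calV$ to a rational hyperplane that includes $G$ lowers its absolute rank by exactly $1$. We then conclude by induction on $\rho$, adding one arbitrary column. We argue likewise with $\calV^T$.

In the remaining case, $\calV_\LL$ and its transpose satisfy condition (ii) of the definition of primitivity. We take $s=t=0$, and we obtain $\calW$ by factoring out the common kernel of $\calV$ and restricting the target space to $\calV\K^p$.
\end{proof}

\begin{lemma}\label{example}
Let $n\geq p>r\geq k\geq2$, with $k$ even. The space $\calV:=\calR(0,r-k;\Alt_{k+1}(\K))$ has rank $r$ and dimension $n(r-k)+\binom{k+1}{2}$. If it is equivalent to a subspace of $\calR(s,t;\calW)$ with $s+t+\rk\calW\leq r$, then $\rk\calW\geq k$.
\end{lemma}

\begin{proof}
The first statement is clear. A rank $r$ matrix of $\calR(s,t;\calW)$ has rank at most $r-t$ on the subspace where the first $t$ coordinates vanish, so its kernel lies in that subspace. Dually, its image contains the first $s$ basis vectors.

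The kernels of the rank $r$ matrices of $\calV$ span a subspace of codimension $r-k$, so $t\leq r-k$. Their images have zero intersection: given $u\neq0$, choose the alternating block of rank $k$ with $u$ outside of its image, and then use $r<n$ to choose the first $r-k$ columns. Hence $s=0$, and $\rk\calW\geq r-t\geq k$.
\end{proof}

\subsection{Proof of Theorem \ref{structure}}\label{structproof}

Let $n\geq p>r$, and let $\calV\subset\Mat_{n,p}(\K)$ have absolute rank $\rho\leq r$. Apply Lemma \ref{core}, and set $j:=\rk\calW_\LL$. By \eqref{dimR} and Proposition \ref{absprim},
\begin{equation}\label{mainineq}
\dim\calV\leq nt+s(p-t)+\binom{j+1}{2}\leq n(\rho-j)+\binom{j+1}{2}\leq f(j),
\end{equation}
where $f(j):=n(r-j)+\binom{j+1}{2}$. As $f(j)-f(j+1)=n-j-1$, the function $f$ is strictly decreasing on $\{0,\dots,r\}$. Hence, $\dim\calV>f(k)$ implies $j<k$.

Under the assumptions of Theorem \ref{structure}, the absolute rank of $\calV$ is indeed at most $r$. This is clear if $\K$ is infinite, and it follows from Theorem \ref{extension}(a) otherwise. The statement on even $k$ is given by Lemma \ref{example}.

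\subsection{Proof of Theorem \ref{threshold}}

Let $\calV$ be a non-$r$-decomposable linear $\overline r$-subspace.

Assume first that its absolute rank is at most $r$, and keep the notation of Section \ref{structproof}. Then, $j\neq0$. Also $j\neq1$, because a primitive space of rank $1$ would be a case of equality in Proposition \ref{absprim}, with odd rank. Hence,
$$\dim\calV\leq f(2)=n(r-2)+3 .$$
Suppose that equality holds. Then, \eqref{mainineq} shows that $\rho=r$, that $j=2$, that $\calW$ is equivalent to $\Alt_3(\K)$, and that $\calV$ is equivalent to the whole of $\calR(s,t;\calW)$. Moreover $s(p-t)=sn$, so that either $s=0$, or $t=0$ and $n=p$. This gives the spaces listed in (b). Conversely, by Lemma \ref{example}, they are not $r$-decomposable.

Next, a space of absolute rank greater than $r$ is never $r$-decomposable. By Theorem \ref{extension}, such linear $\overline r$-subspaces exist exactly when $q:=\#\K\leq r$, and their greatest dimension is $n(r-q)+\binom{q+1}{2}+2$. Subtracting this from $n(r-2)+3$ leaves
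$$n(q-2)+1-\binom{q+1}{2}.$$
This equals $-2$ if $q=2$, and $n-5$ if $q=3$. If $q\geq4$, it is at least $\frac12(q^2-3q-2)>0$, because $n\geq q+1$. For $q=3\leq r$, the inequality $n<5$ forces $(n,p,r)=(4,4,3)$. Statements (a) and (b) follow.

Finally, let $\calS$ be a non-$r$-decomposable affine $\overline r$-subspace. Assume that its absolute rank is at most $r$. The scalar multiples of the matrices of $\calS_\LL$ are dense in its linear span, so $\Vect\calS$ also has absolute rank at most $r$. As $\Vect\calS$ is not $r$-decomposable, we get $\dim\calS\leq n(r-2)+3$.

Affine $\overline r$-subspaces of absolute rank greater than $r$ exist exactly when $q\leq r+1$, and their greatest dimension is $n(r+1-q)+\binom q2+1$. This equals $n(r-1)+2$ if $q=2$, and $n(r-2)+4$ if $q=3$. If $q\geq4$, then $n\geq q$, so it is at most $n(r-2)+3-\frac12(q-1)(q-4)$. This proves (c), and Theorem \ref{threshold} is established.

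\subsection{Final comments}\label{final}

Theorem \ref{primitive} fails whenever $q=\#\K\leq r$. Consider the block upper-triangular matrices of size $r+1$ whose diagonal blocks are, in this order, a scalar $y$, an arbitrary square block of size $r-q$, and the scalars $x+\lambda y$ for $\lambda\in\F_q$. They are all singular. Every vector with non-zero last entry spans the kernel of one of them, and every vector with non-zero first entry spans the kernel of the transpose of one of them. So they form a primitive space of rank $r$, and its dimension is $\binom{r+1}{2}+\binom{r-q+1}{2}+2$.

We leave two questions open. For odd $r$, the inequality of Theorem \ref{primitive} is strict, and we have not determined the greatest dimension of a primitive space; an answer would sharpen Theorem \ref{structure} for odd $k$. We have also not classified the cases of equality in Theorem \ref{extension}; this would extend Theorem \ref{threshold}(b) to $\F_2$ and to the remaining sizes over $\F_3$.

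\end{document}
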